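\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\cf}{{\cal F}}
\newcommand{\cg}{{\cal G}}
\newcommand{\fe}{{\cal F}_{\cal E}}
\newcommand{\de}{\Delta_{\cal E}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{\bf Full chains of twists from a single coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ananikian, Kulish and Lyakhovsky on
full chains of extended jordanian twists. The proof is the same for all simple
Lie algebras, the exceptional ones included. A link of the chain is homogeneous
with respect to the Cartan element $H$ dual to the highest root, and is
therefore determined by the twisted coproduct of $H$ alone. The cohomologically
trivial factor $\cf_s$ antisymmetrizes one term of this coproduct. This makes
the link invariant under the subalgebra orthogonal to the highest root, and no
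coproduct of a generator of that subalgebra has to be computed. The twist
equation for the link is obtained in the same way. The explicit chain for
$U(sp(N))$ is recovered as a special case.
\end{abstract}

\section{Introduction}

A solution $\cf$ of the twist equation
\begin{equation}\label{twist}
\cf_{12}\,(\Delta\ot\id)(\cf)=\cf_{23}\,(\id\ot\Delta)(\cf)
\end{equation}
turns the enveloping algebra $U(g)$ into a triangular Hopf algebra with the
universal element ${\cal R}=\cf_{21}\cf^{-1}$ \cite{Dr}. The basic nonabelian
solution is the jordanian twist \cite{CGG,Og}. It was extended to Heisenberg
subalgebras in \cite{KLM}, and the extended twists $\fe$ were multiplied into
chains in \cite{KLO}. The smallest subalgebra of $g$ over which a twist is
defined is its {\bf carrier}. A chain is {\bf full} when its carrier contains
the maximal nilpotent subalgebra ${\bf N}^+(g)$.

To add the next link to a chain one needs a primitive copy of the subalgebra
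$g^{\bot}$ whose roots are orthogonal to the highest root. For $sl(N)$ the
subalgebra $g^\bot$ itself remains primitive \cite{KLO}. For the orthogonal
algebras a primitive copy was found in \cite{KL,KLS}. Ananikian, Kulish and
Lyakhovsky \cite{AKL} settled the symplectic case and wrote the full chains for
all four series in one form,
\begin{equation}\label{chain0}
\cf_{\cal B}=(\cf_{s_p}\cf_{{\cal E}_p})\cdots(\cf_{s_1}\cf_{{\cal E}_1}),
\end{equation}
with explicit cohomologically trivial twists $\cf_{s_k}$. They asked whether the
primitive copy of $g^\bot$ exists for the exceptional algebras too. A full chain
for $G_2$ was later constructed in \cite{G2}. Tolstoy
\cite[Proposition 3.1]{Tol} stated the primitivization property in a general
form, which covers superalgebras as well; his paper contains no proof of it.

The proof in \cite{AKL} starts from the twisted coproducts of all families of
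root vectors in $g^\bot$. Nonlinear corrections that make these vectors
primitive are exhibited and checked, and the element $s$ is then fitted to the
corrections. The calculation depends on the series, and the twist equation for
$\fe$ is taken from \cite{KLM}.

Our aim is to prove the theorem without this calculation. A link is determined
by the way it conjugates $\Delta(H)$, where $H$ is the Cartan element dual to
the highest root. Hence it satisfies (\ref{twist}) if the new coproduct is
coassociative on $H$, and it leaves $g^\bot$ primitive if the new coproduct of
$H$ is $g^\bot$-invariant. Both properties can be read off one formula. The
twists, the element $s$ and the statements are those of \cite{KLM,AKL,Tol}; the
contribution of this paper is the proof. The idea of deriving a cocycle identity
from the uniqueness of the solution of a linear equation is familiar from the
theory of dynamical twists \cite{ABRR}.

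Section 2 contains the definitions and the uniqueness lemma. The twist equation
is proved in Section 3 and the primitivization in Section 4. In Section 5 the
links are multiplied into full chains. The formulas for $sp(N)$ are written out
in Section 6.

\section{Basic definitions}

Let $g$ be a complex Lie algebra, and let $\Delta$ and $\epsilon$ be the usual
coproduct and counit of $U(g)$. We work in the algebras $U(g)^{\ot m}[[\xi]]$. A
{\bf twist} is a solution $\cf=1+O(\xi)$ of (\ref{twist}) with
$(\epsilon\ot\id)\cf=(\id\ot\epsilon)\cf=1$. We write
$\Delta_\cf=\cf\Delta(\cdot)\cf^{-1}$. Two standard operations produce new
twists.

First, let $s=1+O(\xi)$ and $\epsilon(s)=1$. With the {\bf trivial twist}
$\cf_s=(s\ot s)^{-1}\Delta_\cf(s)$ put
\begin{equation}\label{gauge}
\cg=\cf_s\cf=(s\ot s)^{-1}\cf\,\Delta(s).
\end{equation}
Passing from $\cf$ to $\cg$ multiplies both sides of (\ref{twist}) by
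$(s\ot s\ot s)^{-1}$ on the left and by $(\Delta\ot\id)\Delta(s)$ on the right.
So $\cg$ is a twist, and
\begin{equation}\label{gaugecop}
\Delta_\cg(Y)=(s\ot s)^{-1}\Delta_\cf(sYs^{-1})(s\ot s).
\end{equation}

Second, let a twist $\cf$ commute with $\Delta(g')$ for a subalgebra
$g'\subset g$, and let ${\cal K}$ be a twist of $U(g')$. Then ${\cal K}\cf$ is a
twist \cite{KLO}. Indeed, $\cf_{12}$ commutes with $(\Delta\ot\id){\cal K}$ and
$\cf_{23}$ commutes with $(\id\ot\Delta){\cal K}$, so the equation for
${\cal K}\cf$ is the product of the equations for ${\cal K}$ and $\cf$.

Now fix $H\in g$, and let $H^{[m]}$ be the sum of its copies in the $m$ tensor
factors. Call $Y=\sum_j\xi^jY_j\in U(g)^{\ot m}[[\xi]]$ {\bf homogeneous} if
\[
[H^{[m]},Y_j]=jY_j\quad\mbox{for all }j,\qquad\mbox{that is,}\qquad
[H^{[m]},Y]=\xi\partial_\xi Y .
\]
Homogeneity is preserved by sums, products, tensor products, inverses and
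exponentials, and by applying $\Delta$ to a tensor factor.

\medskip\noindent
{\bf Lemma.} A homogeneous series that commutes with $H^{[m]}$ equals its
constant term. $\spadesuit$

\medskip\noindent
{\bf Proof.} We have $jY_j=0$ for all $j$. $\spadesuit$

\section{Extended twists}

Suppose that $g$ contains a subalgebra ${\bf L}$ with the basis $H,E,A_i,B_i$
($1\le i\le n$, $n\ge0$) whose only nonzero brackets are
\begin{equation}\label{L}
[H,E]=E,\quad [H,A_i]=\tfrac12A_i,\quad [H,B_i]=\tfrac12B_i,\quad [A_i,B_i]=E .
\end{equation}
Put $\sigma=\ln(1+\xi E)$ and $u=e^{-\sigma/2}$. The {\bf extended jordanian
twist} is the homogeneous element
\begin{equation}\label{ext}
\fe=e^{P}e^{H\ot\sigma},\qquad P=\xi\sum_iA_i\ot B_iu .
\end{equation}

We compute $\de=\fe\Delta(\cdot)\fe^{-1}$ on ${\bf L}$. Since
$[H,\sigma]=1-u^2$ and $[H,B_iu]=\frac12B_iu^3$, we have
\[
\begin{array}{c|l|l}
Y&\ Z=e^{H\ot\sigma}\Delta(Y)e^{-H\ot\sigma}\ &\ [P,Z]\\ \hline
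E&\ E\ot u^{-2}+1\ot E&\ 0\\
A_i&\ A_i\ot u^{-1}+1\ot A_i&\ -\xi A_i\ot Eu\\
B_i&\ B_i\ot u^{-1}+1\ot B_i&\ \xi E\ot B_i\\
H&\ H\ot u^2+1\ot H&\ -P\,(1\ot u^2)
\end{array}
\]
The entries of the last column commute with $P$, so $\de(Y)=Z+[P,Z]$. With
$1+\xi E=u^{-2}$ this gives the known costructure \cite{KLM}:
\begin{equation}\label{cop}
\begin{array}{l}
\de(u)=u\ot u,\\[1mm]
\de(A_i)=A_i\ot u+1\ot A_i,\\[1mm]
\de(B_i)=B_i\ot u^{-1}+u^{-2}\ot B_i,\\[1mm]
\de(H)=H\ot u^2+1\ot H-\xi\sum_iA_i\ot B_iu^3 .
\end{array}
\end{equation}

\medskip\noindent
{\bf Proposition 1.} The element $\fe$ is a twist. $\spadesuit$

\medskip\noindent
{\bf Proof.} The counit condition is clear. Let $M$ and $M'$ be the two sides of
(\ref{twist}) for $\fe$. They conjugate $H^{[3]}$ into $(\de\ot\id)\de(H)$ and
$(\id\ot\de)\de(H)$ respectively. The element $C_i=\xi B_iu^3$ satisfies
$\de(C_i)=C_i\ot u^2+u\ot C_i$, so by (\ref{cop}) both expressions are equal to
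\begin{multline*}
H\ot u^2\ot u^2+1\ot H\ot u^2+1\ot1\ot H\\
-\sum_i\bigl(A_i\ot C_i\ot u^2+A_i\ot u\ot C_i+1\ot A_i\ot C_i\bigr).
\end{multline*}
Thus the homogeneous series $M^{-1}M'$ commutes with $H^{[3]}$. By the Lemma it
equals $1$. $\spadesuit$

\section{Trivial twists and primitive generators}

Let $V$ be the span of all $A_i$ and $B_i$, with the symplectic form $\omega$
defined by $[v,w]=\omega(v,w)E$. Consider the subalgebra
\[
{\bf Z}=\{X\in g\mid [X,H]=[X,E]=0,\ [X,V]\subset V\}.
\]
By the Jacobi identity ${\bf Z}$ preserves $\omega$. Hence it preserves the dual
bivector:
\begin{equation}\label{Omega}
[\Delta(X),\Omega]=0\quad(X\in{\bf Z}),\qquad
\Omega=\sum_i(A_i\ot B_i-B_i\ot A_i).
\end{equation}
The only part of $\de(H)$ that need not be ${\bf Z}$-invariant is the tensor
$\sum_iA_i\ot B_i$. We shall see that the element of \cite{AKL},
\begin{equation}\label{s}
s=e^{fT},\qquad T=\sum_iA_iB_i,\qquad
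f=-\frac{\sigma}{2E}=-\frac{\xi}{2}+\frac{\xi^2E}{4}-\cdots,
\end{equation}
replaces this tensor by $\frac12\Omega$. Note that $fT$ is homogeneous. Write
$Y'=sYs^{-1}$.

\medskip\noindent
{\bf Proposition 2.} The twist $\cg=\cf_s\fe$ commutes with $\Delta(X)$ for
every $X\in{\bf Z}$. Equivalently, $\de(X')=X'\ot1+1\ot X'$. $\spadesuit$

\medskip\noindent
{\bf Proof.} We have $[T,A_i]=-EA_i$, $[T,B_i]=EB_i$ and $e^{fE}=u$. The
commutator $[H,fT]=\xi\partial_\xi(fT)=-\frac{\xi}{2}u^2T$ commutes with $fT$.
Therefore
\[
u'=u,\qquad A_i'=u^{-1}A_i,\qquad B_i'=uB_i,\qquad
H'=H+\frac{\xi}{2}\,u^2\sum_iA_i'B_i' .
\]
In terms of $A_i'$ and $B_i'$ the formulas (\ref{cop}) read
\[
\begin{array}{l}
\de(v')=v'\ot1+u^{-1}\ot v'\qquad(v=A_i,\ B_i),\\[1mm]
\de(H)=H\ot u^2+1\ot H-\xi\,(u\ot u^2)\sum_iA_i'\ot B_i' .
\end{array}
\]
The first line gives
\[
\de(u^2A_i'B_i')=u^2A_i'B_i'\ot u^2+1\ot u^2A_i'B_i'
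+(u\ot u^2)(A_i'\ot B_i'+B_i'\ot A_i').
\]
Multiply this by $\xi/2$, sum over $i$ and add $\de(H)$. The result is
\[
\de(H')=H'\ot u^2+1\ot H'
-\frac{\xi}{2}(u\ot u^2)\sum_i(A_i'\ot B_i'-B_i'\ot A_i').
\]
By (\ref{gaugecop}) this means that
\begin{equation}\label{key}
\cg\,\Delta(H)\,\cg^{-1}=H\ot u^2+1\ot H-\frac{\xi}{2}\,(u\ot u^2)\,\Omega .
\end{equation}

For $X\in{\bf Z}$ the right side of (\ref{key}) commutes with $\Delta(X)$, by
(\ref{Omega}). Hence $\cg^{-1}\Delta(X)\cg$ commutes with $\Delta(H)$. This
series is homogeneous, so by the Lemma it equals $\Delta(X)$. The equivalent
form of the statement follows from (\ref{gaugecop}). $\spadesuit$

\medskip
The proof did not use an expression for $X'$, but one is easy to find. Since $X$
preserves $\omega$, we can write
\[
[X,A_i]=\sum_j(a_{ij}A_j+b_{ij}B_j),\qquad
[X,B_i]=\sum_j(c_{ij}A_j-a_{ji}B_j).
\]
Then $[X,T]=Q_A+Q_B$, where $Q_A=\sum c_{ij}A_iA_j$ and $Q_B=\sum b_{ij}B_iB_j$.
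The operator ${\rm ad}(fT)$ sends $X$ to $-f(Q_A+Q_B)$, and it multiplies $Q_A$
by $\sigma$ and $Q_B$ by $-\sigma$. Summing the exponential series we get
\begin{equation}\label{prime}
X'=X+\frac{e^{\sigma}-1}{2E}\,Q_A+\frac{1-e^{-\sigma}}{2E}\,Q_B
=X+\frac{\xi}{2}\bigl(Q_A+Q_Be^{-\sigma}\bigr).
\end{equation}

\section{Orthogonal roots and full chains of twists}

Now let $g$ be simple, with the root system $\Lambda$ and the positive roots
$\Lambda^+$. We use Kostant's cascade of orthogonal roots \cite{Kos}. Put
$\Lambda_1=\Lambda$. If $\Lambda_k$ is not empty, let $\theta_k$ be the highest
root of any one of its irreducible components, and put
\[
\Lambda_{k+1}=\{\alpha\in\Lambda_k\mid\alpha\perp\theta_k\}.
\]
The process stops with $\Lambda_{p+1}=\emptyset$. Let $g_k$ be the semisimple
subalgebra with the roots $\Lambda_k$, so that $g_1=g$ and $g_2=g^\bot$. Let
$H_k=\frac12\theta_k^\vee$, and let $E_k$ be a root vector for $\theta_k$.

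We need one textbook fact \cite[Ch.~VI, \S1.8, Proposition 25]{Bou}: if $\theta$
is the highest root of a reduced irreducible root system, then
$\alpha(\theta^\vee)\in\{0,1\}$ for every positive root $\alpha\ne\theta$. It
shows that $\theta_k$ is the only root in $\Lambda_k$ with $\alpha(H_k)\ge1$,
and that the positive roots of $\Lambda_k$ decompose as
\begin{equation}\label{decomp}
\Lambda_k^+=\{\theta_k\}\sqcup\pi_k\sqcup\Lambda_{k+1}^+,\qquad
\pi_k=\{\alpha\in\Lambda_k\mid\alpha(H_k)=\tfrac12\}.
\end{equation}

For $\alpha\in\pi_k$ the vector $\theta_k-\alpha$ is the reflection of $-\alpha$
in $\theta_k$, so it belongs to $\pi_k$. It differs from $\alpha$ because the
root system is reduced. Thus $\pi_k$ splits into pairs with the sum $\theta_k$.
For each pair choose root vectors $A_{k,i}$, $B_{k,i}$ with
$[A_{k,i},B_{k,i}]=E_k$. All other brackets among these vectors and $E_k$
vanish, since they would correspond to roots $\alpha\neq\theta_k$ in $\Lambda_k$
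with $\alpha(H_k)\ge1$. We obtain a subalgebra ${\bf L}_k\subset g_k$ of the
type (\ref{L}). For the same reason $g_{k+1}$ commutes with $E_k$. It also
commutes with $H_k$, and so preserves $V_k$, the $\frac12$-eigenspace of
${\rm ad}\,H_k$ in $g_k$. Hence $g_{k+1}$ lies in the subalgebra ${\bf Z}$
attached to ${\bf L}_k$.

Choose $\eta_1,\dots,\eta_p\in{\mathbb C}$. Let $\cf_{{\cal E}_k}$, $s_k$ and
$\cg_k=\cf_{s_k}\cf_{{\cal E}_k}$ be the elements of Sections 3 and 4 for
${\bf L}_k$, with $\xi$ replaced by $\xi_k=\eta_k\xi$. This substitution
preserves Propositions 1 and 2. Put
\[
S_k=s_1s_2\cdots s_k,\qquad S_0=1,\qquad Y^{(k)}=S_kYS_k^{-1}.
\]
Let $\cf'_{{\cal E}_k}$ be the element $\cf_{{\cal E}_k}$ in which every
generator $Y$ is replaced by $Y^{(k-1)}$.

\medskip\noindent
{\bf Theorem.} Let $g$ be any complex simple Lie algebra and let $1\le k\le p$.
\begin{enumerate}
\item The chain
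$\cf_{{\cal B}_k}=(\cf_{s_k}\cf_{{\cal E}_k})\cdots(\cf_{s_1}\cf_{{\cal E}_1})$
is a twist, and $g_{k+1}$ is primitive for the twisted coproduct.
\item The chain $\cf'_{{\cal B}_k}=\cf'_{{\cal E}_k}\cdots\cf'_{{\cal E}_1}$ is
a twist. For its coproduct the elements $X^{(k)}$, $X\in g_{k+1}$, are
primitive, and they generate a Hopf subalgebra isomorphic to $U(g_{k+1})$. In
particular, $U(g)$ twisted by $\cf_{{\cal E}_1}$ contains a primitive copy of
$U(g^\bot)$.
\item Both $\cf_{{\cal B}_p}$ and $\cf'_{{\cal B}_p}$ give
${\cal R}=1-\xi r+O(\xi^2)$, where
\begin{equation}\label{r}
r=\sum_{j=1}^p\eta_j\Bigl(H_j\wedge E_j+\sum_iA_{j,i}\wedge B_{j,i}\Bigr).
\end{equation}
If all $\eta_j\ne0$, both chains are full, with the carrier
$g_c={\bf N}^+(g)\oplus{\rm span}(H_1,\dots,H_p)$. $\spadesuit$
\end{enumerate}

\noindent
{\bf Proof.} 1. By Propositions 1 and 2, $\cg_k$ is a twist of $U(g_k)$ that
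commutes with $\Delta(g_{k+1})$. By induction, starting from
$\cf_{{\cal B}_0}=1$, the element $\cf_{{\cal B}_{k-1}}$ is a twist that
commutes with $\Delta(g_k)$. So $\cg_k\cf_{{\cal B}_{k-1}}$ is a twist (Section
2), and it commutes with $\Delta(g_{k+1})$.

2. We claim that
\begin{equation}\label{equiv}
\cf'_{{\cal B}_k}=(S_k\ot S_k)\,\cf_{{\cal B}_k}\,\Delta(S_k)^{-1}.
\end{equation}
Assume this for $k-1$; for $k-1=0$ both sides are $1$. Since
$\cf'_{{\cal E}_k}$ is $\cf_{{\cal E}_k}$ conjugated by $S_{k-1}\ot S_{k-1}$, we
get
\[
\cf'_{{\cal B}_k}=(S_{k-1}\ot S_{k-1})\,\cf_{{\cal E}_k}\,
\cf_{{\cal B}_{k-1}}\,\Delta(S_{k-1})^{-1}.
\]
Substitute $\cf_{{\cal E}_k}=(s_k\ot s_k)\,\cg_k\,\Delta(s_k)^{-1}$. As
$s_k\in U(g_k)[[\xi]]$, the factor $\Delta(s_k)^{-1}$ commutes with
$\cf_{{\cal B}_{k-1}}$, and (\ref{equiv}) follows. Now apply (\ref{gauge}) and
(\ref{gaugecop}) with $s=S_k^{-1}$ to part 1. The map $Y\mapsto Y^{(k)}$ is an
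algebra automorphism, so it gives the required isomorphism.

3. The first order term of each $\cf_{s_j}$ is symmetric and does not contribute
to $r$. The first order terms of $\cf_{{\cal E}_j}$ and $\cf'_{{\cal E}_j}$
coincide and give the $j$-th summand of (\ref{r}). By (\ref{decomp}) and the
orthogonality of the roots $\theta_j$, the vectors $H_j,E_j,A_{j,i},B_{j,i}$
form a basis of the subalgebra $g_c$. So both chains are defined over $g_c$, and
$r$ is nondegenerate on $g_c$ when all $\eta_j\neq0$. If one of the chains is
defined over a subalgebra $c$, then $r$ lies in
$(g\ot g)\cap U(c)^{\ot2}=c\ot c$. Hence $c\supset g_c$. $\spadesuit$

\medskip
The proof of parts 1 and 2 uses only that each $\cg_k$ is a twist of $U(g_k)$
commuting with $\Delta(g_{k+1})$. This allows two variations. The extension can
be omitted from any link by taking $n=0$; these are the discrete parameters
$\kappa_k$ of \cite{AKL}. Also, if $g_{k+1}$ preserves the span of the $A_{k,i}$
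and the span of the $B_{k,i}$, then $X'=X$ by (\ref{prime}), and $s_k$ can be
replaced by $1$. This happens for $sl(N)$ with the usual choice of the pairs,
and gives the canonical chains of \cite{KLO}.

For the orthogonal algebras take $\theta=e_{2k-1}+e_{2k}$. Let the $A$'s be the
root vectors for $e_{2k-1}\pm e_i$, $i>2k$, and also for $e_{2k-1}$ in the
series $B_N$. In the normalization (\ref{L}) the formula (\ref{s}) then gives
the elements $s_k$ listed in \cite[Section 6]{AKL}. The additional summands
$sl(2)$ in $g^\bot$ are further components in the cascade.

\section{Chains of twists for $U(sp(N))$}

Realize $sp(N)$ by matrix units $m_{ab}$ with the indices
$1,\dots,N,\bar1,\dots,\bar N$:
\[
\begin{array}{ll}
H_{ii}=\frac12(m_{ii}-m_{\bar i\bar i}),\quad&
E_{i-j}=F_{j-i}=m_{ij}-m_{\bar j\bar i}\quad(i\ne j),\\[1mm]
E_{i+j}=m_{i\bar j}+m_{j\bar i},&F_{i+j}=m_{\bar ij}+m_{\bar ji}.
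\end{array}
\]
Here $p=N$, $\theta_k=2e_k$ and $g_{k+1}=sp(N-k)$. The $k$-th link has
$H=H_{kk}$, $E=E_{k+k}$, $A_l=E_{k-l}$ and $B_l=E_{k+l}$, $l>k$. For $i,j,l>k$
we have $[E_{i+j},B_l]=[F_{i+j},A_l]=0$ and
\[
[E_{i+j},A_l]=-\delta_{il}B_j-\delta_{jl}B_i,\qquad
[F_{i+j},B_l]=-\delta_{il}A_j-\delta_{jl}A_i .
\]
The generators $H_{ii}$, $E_{i-j}$, $F_{i-j}$ preserve the span of the $A_l$ and
the span of the $B_l$, so they are fixed by $s_k$. For the others, conjugating
(\ref{prime}) by $S_{k-1}$ gives
\begin{equation}\label{rec}
\begin{array}{l}
E^{(k)}_{i+j}=E^{(k-1)}_{i+j}
-\xi_k\,E^{(k-1)}_{k+i}E^{(k-1)}_{k+j}\,e^{-\sigma_k},\\[2mm]
F^{(k)}_{i+j}=F^{(k-1)}_{i+j}-\xi_k\,E_{k-i}E_{k-j},
\end{array}
\qquad k<i\le j,
\end{equation}
where $\sigma_k=\ln\bigl(1+\xi_kE^{(k-1)}_{k+k}\bigr)$. The full chain is
\begin{equation}\label{spchain}
\cf'_{{\cal B}_N}=\prod_{1\le k\le N}^{\longleftarrow}
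\exp\Bigl\{\xi_k\sum_{i>k}E_{k-i}\ot E^{(k-1)}_{k+i}e^{-\sigma_k/2}\Bigr\}
\exp\{H_{kk}\ot\sigma_k\}.
\end{equation}
The elements $H_{kk}$ span the Cartan subalgebra, so for nonzero $\eta_k$ the
carrier is the whole Borel subalgebra.

The formulas (\ref{rec}) and (\ref{spchain}) are the recursion and the chain of
\cite[Section 5]{AKL}, where they are written with $\xi_k=1$. Numerical values
of $\xi_k$ are admissible in finite-dimensional modules, because by homogeneity
only finitely many coefficients of $\cf_{{\cal E}_k}$ and $s_k$ act
nontrivially there.

\section{Conclusions}

The existence of full chains rests on the formula (\ref{key}) and on the Lemma.
The root system enters only through the decomposition (\ref{decomp}), so the
exceptional algebras need no separate treatment.

The same argument shows that the corrected link is canonical. The factors $\fe$
and $\cf_s$ depend on the symplectic basis $A_i,B_i$ of $V$, but the right side
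of (\ref{key}) does not. If $\cg$ and $\widetilde\cg$ are built from two such
bases, then $\widetilde\cg^{-1}\cg$ is homogeneous and commutes with
$\Delta(H)$, and therefore equals $1$. Thus the chain (\ref{chain0}) does not
depend on the order chosen within the pairs of roots in the sets $\pi_k$.

\end{document}
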